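\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bE{{\mathbf E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cG{{\mathcal G}}
\newcommand\cT{{\mathcal T}}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\be{\beta}
\newcommand\de{\delta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand\Re{\operatorname{Re}}

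\title[Periodic operators with singular coefficients]{Absolute continuity for
periodic operators in three dimensions with singular potentials and
non-differentiable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Schr\"odinger operator in $\bR^3$ has purely absolutely
continuous spectrum for every real periodic potential from the scale-invariant
space of distributions $W^{-1}_{3,loc}(\bR^3)$. The same is shown for the
acoustic and Maxwell operators of isotropic periodic media with coefficients in
$W^{3/4}_{4,loc}(\bR^3)$, in particular for all such media that are H\"older
continuous of order greater than $3/4$. The proof takes the complex
quasimomentum in Thomas' method at random.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intr}

Hryniv and Mykytyuk~\cite{HM} showed that the spectrum of a one-dimensional
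Schr\"odinger operator stays purely absolutely continuous when its periodic
potential is an arbitrary real distribution of class $W^{-1}_{2,loc}(\bR)$.
This covers the Kronig--Penney model, but the proof goes through the monodromy
matrix and says nothing about crystals in space. We study the same question
for the operator
\begin{equation}\label{eq:S}
   S=w^{-1}(-\dv a\nabla+q)
\end{equation}
in $L_2(\bR^3,w\,dx)$ and for the Maxwell operator
\begin{equation}\label{eq:M}
   M=\begin{pmatrix}0& i\eps^{-1}\curl\\ -i\mu^{-1}\curl&0\end{pmatrix}
\end{equation}
on the pairs $(E,H)$ with $\dv\eps E=\dv\mu H=0$.

All coefficients are real, scalar and periodic with respect to an arbitrary
lattice $\Gamma\subset\bR^3$. The functions $a,w,\eps,\mu$ are measurable and
lie between two positive constants. Nothing more is required of $w$. With
$\bT:=\bR^3/\Gamma$, our other hypotheses are the following.
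\begin{itemize}
\item[(A)] Each of $a,\eps,\mu$ belongs to the Slobodeckij space
$W^{3/4}_4(\bT)$; for $a$ this means that
\[
   \int_\bT\int_\bT\frac{|a(x)-a(y)|^4}{\operatorname{dist}(x,y)^6}\,dx\,dy<\infty .
\]
\item[(Q)] $q=\dv\si+\nu$, where $\si\in L_3(\bT)$ is a real vector field and
$\nu$ is a real periodic measure whose total variation $|\nu|$ is form-bounded
with respect to $-\Delta$ with relative bound zero.
\end{itemize}
Condition (A) holds in $W^1_3(\bT)$ and in $C^\alpha(\bT)$ for $\alpha>3/4$.
Condition (Q) holds for every real periodic $q\in W^{-1}_{3,loc}(\bR^3)$, with
$\nu$ a constant. The exponent $3$ cannot be lowered: for $p<3$ the space
$W^{-1}_{p,loc}$ contains singularities $-|x|^{-2-\de}$, $\de>0$, for which the
quadratic form is unbounded below.

The subject begins with Thomas~\cite{Th}, who proved absolute continuity of
$-\Delta+q$ in $\bR^3$ for periodic $q\in L_{2,loc}$. Birman and
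Suslina~\cite{BS} and Shen~\cite{Sh1} reached the optimal Lebesgue class, which
is $L_{3/2}$ in three dimensions. Kato and Morrey classes were treated by
Shen~\cite{Sh2,Sh3}, conditions on relative bounds by Danilov~\cite{Da}, and
$\de$-interactions on surfaces by Suslina and Shterenberg~\cite{SS}. These
results restrict the size of $|q|$, so they do not apply to distributions that
are not measures. Note that $L_{3/2}\subset W^{-1}_3$.

For variable $a$ the Liouville substitution produces the potential
$a^{-1/2}\Delta a^{1/2}$. The results just quoted then apply if
$a\in W^2_{3/2}$, and Thomas' estimate also handles $a\in C^1$. We know of no
earlier result for general Lipschitz $a$ without a symmetry assumption, such as
that of~\cite{Fr,TF}. For the Maxwell operator, Morame~\cite{Mo} proved absolute
continuity in smooth isotropic media. In the opposite direction,
Filonov~\cite{Fi} found a \emph{matrix} coefficient $a$, H\"older continuous of
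every order below one, for which there is a compactly supported eigenfunction.
We refer to~\cite{Ku} for a survey.

The aim of this paper is to prove that \emph{under {\rm(A)} and {\rm(Q)} the
operators $S$ and $M$ have purely absolutely continuous spectrum}
(Theorems~\ref{thm:S} and~\ref{thm:M}). Thus, in contrast with Filonov's
example, an isotropic medium needs less than one derivative.

As in~\cite{Th}, we must find a complex quasimomentum $k$ at which the fibre
operator is invertible. Thomas takes $\operatorname{Im}k$ along a lattice
direction, which removes all small divisors. The waves that remain can
concentrate near planes, and a rough coefficient can be large there. We take
$k$ at random instead. Small divisors then appear, but in three dimensions they
are so sparse that a Hilbert--Schmidt estimate controls them. Combined with a
pointwise bound, it gives Proposition~\ref{prop:key}, the main new estimate.

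Several of our tools come from elsewhere. The weighted norm used below and the
idea of averaging over the complex frequency are due to Haberman and
Tataru~\cite{HT}, in Calder\'on's problem on a bounded domain, where there are
no small divisors. Haberman~\cite{Ha} reached conductivities in $W^1_3$ there,
and we borrow his way of gaining a logarithm by the choice of scales. The recent
preprint~\cite{P} treats H\"older conductivities in the same inverse problem and
also exploits the geometry of translates of the characteristic circle. The
splitting in Proposition~\ref{prop:key} follows Cwikel~\cite{Cw}. The measure
$\nu$ is handled by comparison with the Newton kernel, in the spirit
of~\cite{Sh2}. The reduction of Maxwell's equations to a Schr\"odinger system is
that of~\cite{CP,Mo}.

We do not treat higher dimensions, magnetic potentials, or jumps of the
coefficients across surfaces, and (Q) does not exhaust the form-bounded
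distributions. The exponent $3/4$ is the limit of our estimate
(Remark~\ref{rem:sharp}); we do not know whether it is optimal for the theorems.

The paper is organised as follows. Section~\ref{sec:str} splits the
coefficients at a large frequency. In Section~\ref{sec:sa} we define the
operators and reduce absolute continuity to the absence of constant bands.
Section~\ref{sec:rand} contains the estimates at a random quasimomentum. They
are applied to $S$ in Section~\ref{sec:per} and to $M$ in Section~\ref{sec:max}.

\begin{example}
Let $n_j$ be nonzero vectors of the dual lattice with $|n_{j+1}|\ge3|n_j|$ and
arbitrary directions, and put
\[
   q_0=\sum_{j\ge1}\frac{|n_j|}{j}\cos(n_j\cdot x),\qquad
   a=\exp\sum_{j\ge1}|n_j|^{-\alpha}\cos(n_j\cdot x),\qquad \tfrac34<\alpha<1 .
\]
By the Littlewood--Paley inequality, $q_0=\dv\si$ with $\si\in L_p(\bT)$ for all
$p<\infty$. It is not a measure, since its Fourier coefficients are unbounded.
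The function $a$ lies in $C^\alpha$ but not in $W^1_1$. Let $\nu$ be a real
periodic measure with $|\nu|(B(x,\rho))\le C\rho^{1+\de}$ for $\rho\le1$ and
some $\de>0$; it may live on a Lipschitz surface or on a fractal. Then
$-\dv a\nabla+q_0+\nu$ has purely absolutely continuous spectrum.
\end{example}

Below, $\La$ is the lattice dual to $\Gamma$ and $\wh u(n)$, $n\in\La$, are
Fourier coefficients. Integrals without a domain are over $\bT$, whose volume is
normalised to one. We write $\|\cdot\|_p$ for the $L_p(\bT)$-norm and
$\|\cdot\|$ for $\|\cdot\|_2$. The dot product is bilinear, and
$\zeta^2=\zeta\cdot\zeta$. For $k\in\bC^3$ we put $\nabla_k:=\nabla+ik$ and form
$\dv_k$, $\curl_k$, $\Delta_k$ with it. Constants $c,C>0$ do not depend on $k$
or on the large parameter $\tau$.

\section{Structure of the coefficients}\label{sec:str}

Fix a real even function $\chi\in C_0^\infty(\bR^3)$ that equals one on the unit
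ball and vanishes outside the ball of radius two. For $\tau=2^j$, $j\ge1$, and a
coefficient $a$ as in~(A), we put $b:=\log a$ and
\begin{equation}\label{eq:split}
\begin{gathered}
   b_\tau:=\chi(-i\nabla/\tau)b,\qquad \wt b:=b-b_\tau,\qquad
   \be:=\tfrac12\nabla b_\tau,\\
   r:=e^{\wt b}-1,\qquad G:=\tau^2\nabla\Delta^{-1}\wt b .
\end{gathered}
\end{equation}
Then $a=(1+r)e^{b_\tau}$ and $\dv G=\tau^2\wt b$. Since
$\|b_\tau\|_\infty\le C\|b\|_\infty$, there are constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:r}
   c_0\le1+r\le C_0,\qquad |r|\le C|\wt b|,\qquad |r-\wt b|\le C\wt b^{\,2}.
\end{equation}
We also write $\si=\si_1+\si_2$, where $\si_1$ equals $\si$ if $|\si|\le\tau$
and zero otherwise. Smallness will be measured by
\[
   [g]:=(\tau^{-1}\log\tau)^{1/4}\|g\|_4 .
\]

\begin{lemma}\label{lem:scales}
Let finitely many coefficients satisfy {\rm(A)}, and let $\si\in L_3(\bT)$.
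There is an unbounded set $\cT$ of powers of two such that, for each of the
coefficients,
\begin{gather*}
   [\be]+[\tau^{-1}\nabla\be]+[\tau\wt b]+[G]\to0,\qquad
   \tau^{-1}\|\be\|_\infty+\tau^{-2}\|\nabla\be\|_\infty\to0,\\
   [\si_1]+\|\si_2\|_3+(\tau\log\tau)^{1/2}\|\si_2\|\to0
\end{gather*}
as $\tau\to\infty$ in $\cT$.
\end{lemma}

\begin{proof}
Along with $a$, the function $b$ belongs to $W^{3/4}_4(\bT)$, which is the Besov
space $B^{3/4}_{4,4}(\bT)$; see~\cite[Ch.~3]{ST}. So if $b=\sum_{l\ge0}b^{(l)}$
is the Littlewood--Paley decomposition built from $\chi$, the numbers
$\gamma_l:=2^{3l/4}\|b^{(l)}\|_4$ form an $\ell_4$-sequence. For $\tau=2^j$,
Bernstein's inequalities give
\[
   \tau^{-1/4}\bigl(\|\be\|_4+\tau^{-1}\|\nabla\be\|_4+\tau\|\wt b\|_4+\|G\|_4\bigr)
   \le C\sum_l2^{-|l-j|/4}\gamma_l=:\de_j
\]
and $\tau^{-1}\|\be\|_\infty+\tau^{-2}\|\nabla\be\|_\infty\le C\de_j$. By Young's
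inequality, $(\de_j)\in\ell_4$. Next, $\|\si_2\|_3\to0$, and summing geometric
series under the integral sign we get
\[
   \sum_{\tau=2^j}\bigl(\tau^{-1}\|\si_1\|_4^4+\tau\|\si_2\|^2\bigr)\le4\|\si\|_3^3 .
\]
Let $e_j$ be the $j$-th term of this series plus the numbers $\de_j^4$ of all
the coefficients. Since $\sum e_j<\infty$, we have $je_j\to0$ along a
subsequence, and this subsequence defines $\cT$.
\end{proof}

\section{Selfadjointness and the Floquet reduction}\label{sec:sa}

Splitting $\si$ into a bounded part and a part that is small in $L_3(\bT)$, and
using the Sobolev inequality in each cell, we see that $|\si|^2$ is form-bounded
with respect to $-\Delta$ with relative bound zero. By the KLMN theorem, the form
\[
   \int_{\bR^3}a|\nabla u|^2-\int_{\bR^3}\si\cdot\nabla|u|^2+\int_{\bR^3}|u|^2\,d\nu
\]
is closed and bounded below on $W^1_2(\bR^3)$. It defines the selfadjoint
operator $S$, which does not depend on the way $q$ is decomposed. The Floquet
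transform turns $S$ into the direct integral over $\bR^3/\La$ of the operators
$S(k)$ in $L_2(\bT,w\,dx)$ with the forms
\[
   \mathfrak s_k(u,v)=\int a\nabla_ku\cdot\ov{\nabla_{\bar k}v}
      -\int\si\cdot\nabla(u\bar v)+\int u\bar v\,d\nu,\qquad u,v\in W^1_2(\bT).
\]
For $k\in\bC^3$ these operators form a holomorphic family of type~(B)
\cite[Ch.~VII]{Ka} with compact resolvents.

Let $J(\eps)$ be the subspace of $L_2(\bR^3,\eps\,dx)^3$ on which $\dv\eps E=0$.
The operator $M$ is selfadjoint in $J(\eps)\oplus J(\mu)$ on the fields with
square integrable curl. Its square is the orthogonal sum of
$\eps^{-1}\curl\mu^{-1}\curl$ in $J(\eps)$ and the same operator with $\eps$ and
$\mu$ exchanged. The first summand is a part of the operator $T$ in
$L_2(\bR^3,\eps\,dx)^3$ with the form
$\int_{\bR^3}(\mu^{-1}|\curl E|^2+|\dv\eps E|^2)$, because the decomposition into
$J(\eps)$ and gradients reduces $T$. By symmetry, it suffices to prove that $T$
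is absolutely continuous. Its fibres $T(k)$ have the forms
\[
   \mathfrak t_k(E,F)=\int\mu^{-1}\curl_kE\cdot\ov{\curl_{\bar k}F}
      +\int\dv_k(\eps E)\,\ov{\dv_{\bar k}(\eps F)}
\]
on $\mathfrak D:=\{E\in L_2(\bT)^3\mid\curl E,\ \dv\eps E\in L_2(\bT)\}$.

The embedding $\mathfrak D\subset L_2(\bT)^3$ is compact. Indeed, write a bounded
sequence in $\mathfrak D$ as $E=\nabla\phi+W$ with $\dv W=0$. Then $W$ is bounded
in $W^1_2$, so $\dv\eps\nabla\phi=\dv\eps E-\dv\eps W$ is precompact in
$W^{-1}_2$, and $\nabla\phi$ is precompact in $L_2$. Hence $T(k)$ is also a
holomorphic family of type~(B) with compact resolvents.

The following criterion is well known (cf.~\cite{Wi,Ku}); we recall its proof.

\begin{lemma}\label{lem:crit}
Let $A$ be $S$ or $T$. If no real number is an eigenvalue of $A(k)$ for all
$k\in\bC^3$, then the spectrum of $A$ is purely absolutely continuous.
\end{lemma}

\begin{proof}
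Locally in $k\in\bR^3$, each finite isolated group of eigenvalues of $A(k)$
consists of the roots of a monic polynomial with analytic coefficients. Outside
a proper analytic subset the number of distinct roots is constant and the roots
are analytic. So every band function $\la_j(k)$ is analytic on an open set of
full measure.

Suppose that $\nabla\la_j$ vanishes on a set of positive measure. Then $\la_j$
equals a constant $\la$ on an open subset of $\bR^3$. By the analytic Fredholm
theorem, the points $k\in\bC^3$ at which $\la$ is an eigenvalue form an analytic
set, which must now be all of $\bC^3$. This is excluded. Hence
$\nabla\la_j\ne0$ almost everywhere, the preimage of a null set under $\la_j$ is
null, and $A$ is absolutely continuous.
\end{proof}

\section{Estimates at a random quasimomentum}\label{sec:rand}

Fix a bounded fundamental domain $\mathcal B$ of $\La$. For a large dyadic
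$\tau$ we give the set
\[
   \cK:=\{k=\xi+i\eta\mid\xi\in\mathcal B,\ \tau\le|\eta|\le2\tau\}
\]
the normalised Lebesgue measure and denote the expectation by $\bE$. Put
\[
   p_n:=(k+n)^2=|\xi+n|^2-|\eta|^2+2i\eta\cdot(\xi+n),\qquad
   \|u\|_*^2:=\sum_{n\in\La}|p_n|\,|\wh u(n)|^2 .
\]
Fix $L\ge4$ such that $L^2\ge8C_0/c_0$ for all the coefficients under
consideration. Call $n$ \emph{low} if $|\xi+n|\le L\tau$ and \emph{high}
otherwise, and split functions accordingly as $u=u^\flat+u^\sharp$. For high $n$
we have $\frac34|\xi+n|^2\le|p_n|\le\frac54|\xi+n|^2$. Hence
\begin{equation}\label{eq:lh}
   \|\nabla_zu^\flat\|_*\le C\tau\|u\|_*,\qquad
   \tau\|u^\sharp\|+\|\nabla_zu^\sharp\|\le C\|u\|_*
   \qquad(z=\xi,k,\bar k),
\end{equation}
and by~\eqref{eq:r} and the choice of $L$,
\begin{equation}\label{eq:coerc}
\begin{split}
   \Re\int(1+r)\nabla_ku^\sharp\cdot\ov{\nabla_{\bar k}u^\sharp}
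   &=\int(1+r)\bigl(|\nabla_\xi u^\sharp|^2-|\eta|^2|u^\sharp|^2\bigr)\\
   &\ge\frac{c_0}4\|u^\sharp\|_*^2 .
\end{split}
\end{equation}

We first count the small divisors.

\begin{lemma}\label{lem:count}
For all $s,s'>0$ and $m\in\La\setminus\{0\}$,
\begin{align}
   \bE\,\#\{n\mid|p_n|\le s\}&\le Cs^2\tau^{-1},\label{eq:one}\\
   \bE\,\#\{n\mid|p_n|\le s,\ |p_{n+m}|\le s'\}&\le Cs^2s'^2\tau^{-3}|m|^{-2}.
   \label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
The substitution $\zeta=k+n$ shows that each expectation is $C\tau^{-3}$ times
the volume of the corresponding set of $\zeta\in\bC^3$ with
$\tau\le|\operatorname{Im}\zeta|\le2\tau$. Use any real orthonormal coordinates.
We claim that, for fixed $\zeta_1$, the pairs $(\zeta_2,\zeta_3)$ with
$|\zeta^2|\le s$ fill a set of volume at most $Cs^2$.

We have $|\zeta|^2=\Re\zeta^2+2|\operatorname{Im}\zeta|^2\le s+8\tau^2$, which
proves the claim if $s\ge\tau^2/2$. If $s<\tau^2/2$, then
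$|\zeta_1|^2\le|\zeta_2|^2+|\zeta_3|^2+s$ and $|\zeta|\ge\tau$ show that one of
$\zeta_2,\zeta_3$, say $\zeta_2$, has modulus at least $\tau/3$. The map
$\zeta_2\mapsto\zeta^2$ is at most two-to-one and has Jacobian $4|\zeta_2|^2$.
So for fixed $\zeta_3$ the area available to $\zeta_2$ is at most
$Cs^2\tau^{-2}$. Integration over $|\zeta_3|\le3\tau$ proves the claim.

For $s<\tau^2/2$, integration over $|\zeta_1|\le3\tau$ gives~\eqref{eq:one}. For
larger $s$ the count never exceeds $Cs^{3/2}\le Cs^2\tau^{-1}$.
In~\eqref{eq:two} we may assume by symmetry that $s\le s'$. Take the first axis
along $m$. Since $(\zeta+m)^2-\zeta^2=2|m|\zeta_1+|m|^2$, the coordinate
$\zeta_1$ is confined to a disc of radius $s'/|m|$, and~\eqref{eq:two} follows.
\end{proof}

\begin{lemma}\label{lem:emb}
For large $\tau$ there is a set $\cK_0\subset\cK$ of probability at least $3/4$
on which $\min_n|p_n|\ge1$ and
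\begin{equation}\label{eq:emb}
   \|u\|_4\le C(\tau^{-1}\log\tau)^{1/4}\|u\|_*,\qquad\|u\|_6\le C\|u\|_*
   \qquad(u\in W^1_2(\bT)).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:one}, the probability that $\min|p_n|<1$ is $O(\tau^{-1})$.
Summing~\eqref{eq:one} over the dyadic $s\in[1,C\tau^2]$ we get
\[
   \bE\sum_{n\ \mathrm{low},\,|p_n|\ge1}|p_n|^{-2}\le C\tau^{-1}\log\tau,\qquad
   \bE\sum_{n\ \mathrm{low},\,|p_n|\ge1}|p_n|^{-3/2}\le C .
\]
Let $\cK_0$ be the set where $\min|p_n|\ge1$ and each sum is at most ten times
its bound. The high $n$ contribute at most $C\tau^{-1}$ to $\sum|p_n|^{-2}$. The
Hausdorff--Young and H\"older inequalities now give
\[
   \|u\|_4\le\Bigl(\sum_n|p_n|^{-2}\Bigr)^{1/4}\|u\|_*,\qquad
   \|u^\flat\|_6\le\Bigl(\sum_{n\ \mathrm{low}}|p_n|^{-3/2}\Bigr)^{1/3}\|u\|_* .
\]
Finally, $\|u^\sharp\|_6\le C\|u\|_*$ by~\eqref{eq:lh} and the Sobolev inequality.
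\end{proof}

For a vector field $g$, the form of the potential $-\dv g$ is
\[
   Q_g(u,v):=\int g\cdot\nabla(u\bar v)
   =\int g\cdot\bigl(\bar v\,\nabla_\xi u+u\,\ov{\nabla_\xi v}\bigr).
\]

\begin{proposition}\label{prop:key}
Let $g\in L_4(\bT)$ be a vector field that does not depend on $k$, and let
$K\ge1$. For all $k\in\cK_0$ outside a set of probability at most $CK^{-4}$,
\[
   |Q_g(u^\flat,v^\flat)|\le CK[g]\,\|u\|_*\|v\|_*\qquad\text{for all }u,v .
\]
\end{proposition}

\begin{proof}
Assume that $g\ne0$ and put $t:=K[g]$. Let $s$ and $s'$ run over the powers of
two in $[1,C\tau^2]$, and let $\La_s$ be the set of low $n$ with
$s\le|p_n|<2s$. For $k\in\cK_0$ these sets contain all low $n$. Denote by $u_s$
the part of $u$ with spectrum in $\La_s$. For each pair $s,s'$ write
$g=g^<_{ss'}+g^>_{ss'}$, where $g^<_{ss'}$ equals $g$ if
$\tau|g|\le t\sqrt{ss'}$ and zero otherwise. This splitting does not depend
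on~$k$, and
\[
   Q_g(u^\flat,v^\flat)=\sum_{s,s'}Q_{g^<_{ss'}}(u_s,v_{s'})
      +\sum_{s,s'}Q_{g^>_{ss'}}(u_s,v_{s'})=:\Sigma^<+\Sigma^> .
\]

Put $U_s:=\sqrt s\,(|u_s|+\tau^{-1}|\nabla_\xi u_s|)$ and define $V_s$ from $v$
in the same way. Then $\sum_s\|U_s\|^2\le C\|u\|_*^2$ and
\[
   |\Sigma^<|\le\int\sum_{s,s'}\frac{\tau|g^<_{ss'}(x)|}{\sqrt{ss'}}\,
      U_s(x)V_{s'}(x)\,dx .
\]
Fix $x$. In each row and each column of the matrix
$\tau|g^<_{ss'}(x)|/\sqrt{ss'}$, the nonzero entries are at most $t$ and form a
geometric progression with ratio $2^{-1/2}$. By Schur's test the matrix has norm
at most $4t$. Hence $|\Sigma^<|\le Ct\|u\|_*\|v\|_*$.

Next, $Q_h(e^{in\cdot x},e^{i(n+m)\cdot x})=-im\cdot\wh h(m)$. The
Cauchy--Schwarz inequality therefore gives
$|\Sigma^>|\le Z^{1/2}\|u\|_*\|v\|_*$, where
\[
   Z:=\sum_{s,s'}\frac1{ss'}\sum_{m\ne0}|m|^2\,\bigl|\wh{g^>_{ss'}}(m)\bigr|^2\,
      \#\{n\in\La_s\mid n+m\in\La_{s'}\}.
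\]
The factor $|m|^2$ cancels against the one in~\eqref{eq:two}. By Parseval's
identity,
\[
   \bE Z\le\frac C{\tau^3}\sum_{s,s'}ss'\|g^>_{ss'}\|^2
   =\frac C{\tau^3}\int|g|^2\sum_{ss'<\tau^2|g|^2/t^2}ss' .
\]
At most $C\log\tau$ pairs $s,s'$ have a given product, so the last sum does not
exceed $Ct^{-2}\tau^2|g|^2\log\tau$. Thus $\bE Z\le Ct^{-2}[g]^4$, and the
probability that $Z>t^2$ is at most $CK^{-4}$.
\end{proof}

We now turn to the measure $\nu$.

\begin{lemma}\label{lem:meas}
Let $f$ be a real continuous function, which may depend on $\tau$ but not on
$k$, with $\|f\|_\infty\le C$. For all $k\in\cK_0$ outside a set of probability
at most $1/4$,
\[
   \Bigl|\int fu\bar v\,d\nu\Bigr|\le o(1)\|u\|_*\|v\|_*\qquad(\tau\to\infty),
\]
uniformly in $u,v\in W^1_2(\bT)$.
\end{lemma}

\begin{proof}
It suffices to consider trigonometric polynomials $u,v$. Let $\theta(N)$ be the
least constant in the inequality
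$\int|u|^2d|\nu|\le\theta(N)\sum(N^2+|n|^2)|\wh u(n)|^2$. By~(Q),
$\theta(N)\to0$ as $N\to\infty$. By duality,
\begin{equation}\label{eq:dual}
   \sum_n\frac{|\wh\rho(n)|^2}{N^2+|n|^2}\le\theta(N)\int|h|^2\,d|\nu|
   \qquad\text{for }\rho=h|\nu| .
\end{equation}
Choose a dyadic $N=N(\tau)\le\sqrt\tau$ that tends to infinity so slowly that
$N^2\theta(\sqrt\tau)\to0$. Write $u=u'+u''$, where $u'$ carries the
frequencies with $|p_n|<N\tau$, and split $v$ in the same way.

\emph{The part $u''$.} Let $\de\in[N,\tau/2]$ be dyadic. If
$\tau\de\le|p_n|<2\tau\de$, then $\xi+n$ lies within $4\de$ of the circle
$\{y\mid|y|=|\eta|,\ y\cdot\eta=0\}$. So these $n$ are covered by $C\tau/\de$
balls of radius $\de$. For a ball with centre $y$ and $\rho=h|\nu|$,
\[
   \sum_{|n-y|\le\de}|\wh\rho(n)|^2\le C\sum_ne^{-|n-y|^2/\de^2}|\wh\rho(n)|^2
   \le C\sum_ne^{-|n|^2/\de^2}\bigl|\wh{|\rho|}(n)\bigr|^2 .
\]
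The last step holds because, by Poisson summation, the modulus of the kernel
$\sum_ne^{-|n-y|^2/\de^2}e^{in\cdot x}$ is at most the same kernel with $y=0$.
Now $\sum_{\de\ge N}\de^{-2}e^{-|n|^2/\de^2}\le C(N^2+|n|^2)^{-1}$, and
$|p_n|\ge c(N^2+|n|^2)$ whenever $|p_n|\ge\tau^2$. Applying~\eqref{eq:dual} to
$\rho$ and $|\rho|$ we find that
\[
   \sum_{|p_n|\ge N\tau}\frac{|\wh\rho(n)|^2}{|p_n|}\le C\theta(N)\int|h|^2\,d|\nu| .
\]
By duality, $\int|u''|^2d|\nu|\le C\theta(N)\|u\|_*^2$. This settles the pair
$(u'',v'')$.

\emph{The part $u'$.} Put $\rho:=f\nu$. By the Cauchy--Schwarz inequality,
\[
   \Bigl|\int u'\bar v\,d\rho\Bigr|\le|\wh\rho(0)|\,\|u\|\,\|v\|+Y^{1/2}\|u\|_*\|v\|_*,
   \qquad
   Y:=\sum_{m\ne0}\sum_{|p_n|<N\tau}\frac{|\wh\rho(m)|^2}{|p_n||p_{n+m}|}.
\]
The first term is $o(1)\|u\|_*\|v\|_*$ by~\eqref{eq:emb}. In $Y$ we have
$|k+n|\le3\tau$. If $|m|\le10\tau$, then $|p_{n+m}|\le CN\tau|m|$, and dyadic
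summation of~\eqref{eq:two} bounds the expectation of
$\sum_n|p_np_{n+m}|^{-1}$ by $CN^2/(\tau|m|)$. If $|m|>10\tau$, then
$|p_{n+m}|\ge c|m|^2$, and~\eqref{eq:one} bounds it by $CN/|m|^2$.
Hence, by~\eqref{eq:dual},
\[
   \bE Y\le CN^2\sum_m\frac{|\wh\rho(m)|^2}{\tau+|m|^2}\le CN^2\theta(\sqrt\tau)\to0 .
\]
We discard the set where $Y>4\bE Y$. The remaining pair $(u'',v')$ is estimated
in the same way after complex conjugation.
\end{proof}

\begin{corollary}\label{cor:k}
Fix $J$. For each $\tau$, let $g_1,\dots,g_J\in L_4(\bT)$ be vector fields and
let $f$ be as in Lemma~\ref{lem:meas}. For large $\tau$ there is $k\in\cK$, with
all $p_n\ne0$, such that the following hold for all $u,v\in W^1_2(\bT)$, all $g$
and $j=1,\dots,J$:
\begin{itemize}
\item[(a)] $\|gu\|\le C\min\{[g],\|g\|_3\}\|u\|_*$;
\item[(b)] $|Q_{g_j}(u,v)|\le C[g_j]\|u\|_*\|v\|_*$;
\item[(c)] $|Q_g(u,v)|\le C\bigl(\|g\|_3+(\tau\log\tau)^{1/2}\|g\|\bigr)\|u\|_*\|v\|_*$;
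\item[(d)] $|\int fu\bar v\,d\nu|\le o(1)\|u\|_*\|v\|_*$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $K$ so large that the $J$ exceptional sets of Proposition~\ref{prop:key}
have total probability at most $1/4$. Choose $k\in\cK_0$ outside them and outside
the exceptional set of Lemma~\ref{lem:meas}. Then (d) holds, and (a) follows
from~\eqref{eq:emb}. By (a) and~\eqref{eq:lh},
\begin{align*}
   |Q_g(u^\flat,v^\sharp)|&\le\|g\cdot\nabla_\xi u^\flat\|\,\|v^\sharp\|
      +\|gu^\flat\|\,\|\nabla_\xi v^\sharp\|,\\
   |Q_g(u^\sharp,v^\sharp)|&\le\|\nabla_\xi u^\sharp\|\,\|gv^\sharp\|
      +\|gu^\sharp\|\,\|\nabla_\xi v^\sharp\|
\end{align*}
are both at most $C\min\{[g],\|g\|_3\}\|u\|_*\|v\|_*$, and so is
$|Q_g(u^\sharp,v^\flat)|$. It remains to consider $Q_g(u^\flat,v^\flat)$. For (b)
we use Proposition~\ref{prop:key}. For (c) we use H\"older's inequality with
exponents $2,4,4$, together with~\eqref{eq:lh} and~\eqref{eq:emb}.
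\end{proof}

\begin{remark}\label{rem:sharp}
Apart from the logarithm, (b) cannot be improved for any choice of $k$. Put
$\de:=\tau^{1/4}$. Take about $\tau/\de=\de^3$ vectors $m_j\in\La$ within a
bounded distance of equally spaced points on a fixed circle of radius $\tau$
centred at the origin. Take as many disjointly supported bumps $\chi_j$ of height
one and width about $1/\de$. The field
$g=\de\tau^{-1}\sum_j\chi_jm_je^{im_j\cdot x}$ satisfies
$\|g\|_\infty\le C\tau^{1/4}$. For every $k\in\cK$ some $m_j$ has
$|m_j\cdot\eta|\le C\tau\de$, and then $|p_n|+|p_{n+m_j}|\le C\tau\de$ for some
$n$. For $u=\chi_je^{in\cdot x}$ and $v=ue^{im_j\cdot x}$ one finds
\[
   |Q_g(u,v)|\ge c\tau\de^{-2},\qquad\|u\|_*^2+\|v\|_*^2\le C\tau\de^{-2}.
\]
The gradient of a $C^{3/4}$ function can have size $\tau^{1/4}$ at frequency
$\tau$, which explains the exponent in~(A).
\end{remark}

\section{Periodic potentials}\label{sec:per}

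From now on $\tau\to\infty$ in the set $\cT$ of Lemma~\ref{lem:scales}, and we
use the notation~\eqref{eq:split}.

\begin{proposition}\label{prop:S}
Let $k=k(\tau)$ be given by Corollary~\ref{cor:k} for $f=e^{-b_\tau}$ and a list
of fields that contains $\be$, $G$ and $f\si_1$. Then a fixed number $\la\in\bR$
is not an eigenvalue of $S(k)$ for large $\tau\in\cT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scales}, \eqref{eq:r} and Corollary~\ref{cor:k}(a),
\begin{equation}\label{eq:small}
   \|gu\|\le o(1)\|u\|_*\qquad\text{for }g=1,\ \be,\ \si,\ \tau\wt b,\ \tau r .
\end{equation}
Since $\tau^2r=\dv G+O(\tau^2\wt b^{\,2})$, part (b) of the corollary
and~\eqref{eq:small} give
\begin{equation}\label{eq:rr}
   \Bigl|\int\tau^2ru\bar v\Bigr|\le|Q_G(u,v)|+C\|\tau\wt bu\|\,\|\tau\wt bv\|
   \le o(1)\|u\|_*\|v\|_* .
\end{equation}
From~\eqref{eq:small} and~\eqref{eq:lh} we also get, for $z=k$ and $z=\bar k$,
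\begin{equation}\label{eq:rgrad}
   \|r\nabla_zu^\flat\|\le o(1)\|u\|_*,\qquad\|r\nabla_zu\|\le C\|u\|_* .
\end{equation}

Suppose that $S(k)u=\la u$. Write $u=e^{-b_\tau/2}\psi$ and test the equation
with $e^{-b_\tau/2}\varphi$, where $\varphi\in W^1_2(\bT)$. As $af=1+r$ and
$\nabla f=-2f\be$, we obtain
\begin{align*}
   \int(1+r)\nabla_k\psi\cdot\ov{\nabla_{\bar k}\varphi}
   ={}&Q_\be(\psi,\varphi)+Q_{f\si_1}(\psi,\varphi)+Q_{f\si_2}(\psi,\varphi)
      -\int f\psi\bar\varphi\,d\nu\\
   &+\int r\be\cdot\bigl(\psi\,\ov{\nabla_{\bar k}\varphi}+\bar\varphi\,\nabla_k\psi\bigr)\\
   &-\int\bigl((1+r)|\be|^2+2f\si\cdot\be-\la fw\bigr)\psi\bar\varphi .
\end{align*}
Every term on the right is $o(1)\|\psi\|_*\|\varphi\|_*$. For the first line this
follows from Corollary~\ref{cor:k}(b)--(d) and Lemma~\ref{lem:scales}, for the
second from~\eqref{eq:small} and~\eqref{eq:rgrad}, and for the third
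from~\eqref{eq:small}.

On the left we split $\psi$ and $\varphi$ into low and high parts. The low--low
term containing $r$ is $o(1)\|\psi\|_*\|\varphi\|_*$ by~\eqref{eq:rr}, applied to
the components of $\tau^{-1}\nabla_k\psi^\flat$ and
$\tau^{-1}\nabla_{\bar k}\varphi^\flat$. So are the mixed terms containing $r$,
by~\eqref{eq:rgrad} and~\eqref{eq:lh}. The other mixed terms vanish. Therefore
\[
   \sum_{n\ \mathrm{low}}p_n\wh\psi(n)\ov{\wh\varphi(n)}
   +\int(1+r)\nabla_k\psi^\sharp\cdot\ov{\nabla_{\bar k}\varphi^\sharp}
   =o(1)\|\psi\|_*\|\varphi\|_* .
\]
Choose $\varphi^\sharp=\psi^\sharp$ and $\wh\varphi(n)=\wh\psi(n)p_n/|p_n|$ for
low $n$, so that $\|\varphi\|_*=\|\psi\|_*$. By~\eqref{eq:coerc}, the real part
of the left-hand side is at least $c\|\psi\|_*^2$. Hence $\psi=0$ for large
$\tau$.
\end{proof}

Together with Lemma~\ref{lem:crit} this proves our first main result.

\begin{theorem}\label{thm:S}
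Let $a$ and $w$ be periodic, measurable, and bounded above and below by positive
constants. Suppose that $a\in W^{3/4}_4(\bT)$ and that $q$ satisfies~{\rm(Q)}.
Then the operator $S=w^{-1}(-\dv a\nabla+q)$ has purely absolutely continuous
spectrum. In particular, so does $-\Delta+q$ for every real periodic
$q\in W^{-1}_{3,loc}(\bR^3)$.
\end{theorem}

\begin{remark}
For $w=a$ and $q=0$, multiplication by $a^{1/2}$ carries $S$ into a
Schr\"odinger operator with the formal potential $a^{-1/2}\Delta a^{1/2}$. This
is the analogue of the regularisation by quasi-derivatives used in~\cite{HM}.
Such a potential has smoothness only $-5/4$ in general.
\end{remark}

\section{Periodic Maxwell operators}\label{sec:max}

Let $b_\tau,\be,r,G$ be defined by~\eqref{eq:split} for $a=\eps$, and let primes
denote the same objects for $a=\mu$. We take $\cT$ from Lemma~\ref{lem:scales}
for both coefficients. We take $k=k(\tau)$ from Corollary~\ref{cor:k} for the
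fields $\be,\be',G,G'$ and $\be_je_l,\be'_je_l$, where $j,l=1,2,3$ and $e_l$ are
the coordinate vectors. Then~\eqref{eq:small} and~\eqref{eq:rr} hold for both
coefficients.

\begin{proposition}\label{prop:M}
Fix $\omega>0$. For large $\tau\in\cT$, the system
\begin{equation}\label{eq:max}
   \curl_kE=\omega\mu H,\quad\curl_kH=\omega\eps E,\quad\dv_k\eps E=\dv_k\mu H=0
\end{equation}
has no nonzero solution in $L_2(\bT)$.
\end{proposition}

\begin{proof}
Put $X:=e^{b_\tau/2}E$, $X':=e^{b'_\tau/2}H$ and
$\kappa:=e^{(b_\tau+b'_\tau)/2}$. Then~\eqref{eq:max} becomes
\begin{equation}\label{eq:X}
\begin{aligned}
   \curl_kX&=\be\times X+\omega\kappa(1+r')X'=:F_1,\\
   \dv_k\bigl((1+r)X\bigr)&=-(1+r)\,\be\cdot X=:F_2,
\end{aligned}
\end{equation}
together with the same equations with primed and unprimed symbols exchanged. Set
\[
   \cN:=\|X^\flat\|_*+\|X'^\flat\|_*+\tau\|X^\sharp\|+\tau\|X'^\sharp\| .
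\]
By symmetry, it suffices to show that $\tau\|X^\sharp\|$ and $\|X^\flat\|_*$ are
$o(1)\cN$.

\emph{High frequencies.} By~\eqref{eq:small} and $\|\be\|_\infty=o(\tau)$,
\[
   \|F_1\|+\|F_2\|+\|\tau rX^\flat\|=o(1)\cN .
\]
For high $n$ and $\zeta=k+n$ we use the identity
$\zeta^2\wh X=\zeta(\zeta\cdot\wh X)-\zeta\times(\zeta\times\wh X)$. It gives
$X^\sharp=\nabla_k\phi+W$, where $\phi=\phi^\sharp\in W^1_2(\bT)$ and
$\tau\|W\|\le C\|F_1\|$. Testing the second equation in~\eqref{eq:X} with $\phi$
we get
\[
   \int(1+r)\nabla_k\phi\cdot\ov{\nabla_{\bar k}\phi}
   =-\int F_2\bar\phi-\int\bigl((1+r)W+rX^\flat\bigr)\cdot\ov{\nabla_{\bar k}\phi}.
\]
By~\eqref{eq:coerc} and~\eqref{eq:lh},
$\tau\|\phi\|_*\le C(\|F_1\|+\|F_2\|+\|\tau rX^\flat\|)$. Hence
$\tau\|X^\sharp\|=o(1)\cN$.

\emph{Low frequencies.} The field $\be$ is smooth and curl-free, so that in the
sense of distributions
\[
   \nabla_k(\be\cdot X)+\curl_k(\be\times X)
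   =2(X\cdot\nabla)\be-X\dv\be+\be\times\curl_kX+\be\dv_kX .
\]
We insert~\eqref{eq:X} into $-\Delta_kX=\curl_k\curl_kX-\nabla_k\dv_kX$ and use
$\nabla\kappa=\kappa(\be+\be')$. The result is
\begin{equation}\label{eq:second}
   -\Delta_kX=2(X\cdot\nabla)\be-X\dv\be+\nabla_k\dv_k(rX)+R,
\end{equation}
where
\begin{align*}
   R={}&\be\times F_1+\be\bigl(F_2-\dv_k(rX)\bigr)+\nabla_k(r\be\cdot X)\\
   &+\omega\curl_k(\kappa r'X')+\omega\kappa\bigl((\be+\be')\times X'+F_1'\bigr).
\end{align*}
Pair~\eqref{eq:second} with the field $\Phi=\Phi^\flat$ for which
$\wh\Phi(n)=\wh X(n)p_n/|p_n|$ at low $n$. The left-hand side gives
$\|X^\flat\|_*^2$, and $\|\Phi\|_*=\|X^\flat\|_*\le\cN$. We show that the
right-hand side is $o(1)\cN\|\Phi\|_*$.

The function
\[
   \cG:=1+|\be|+|\be'|+\tau^{-1}|\nabla\be|+\tau|r|+\tau|r'|
\]
satisfies $[\cG]\to0$ and $\|\cG\|_\infty\le C\tau$ by Lemma~\ref{lem:scales}.
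Hence $\|\cG X\|+\|\cG X'\|\le C\cN$. Integrating by parts in the three terms of
$R$ that contain derivatives, we see that $R$ contributes at most
\[
   C\int\cG^2\bigl(|X|+|X'|\bigr)\bigl(|\Phi|+\tau^{-1}|\nabla_{\bar k}\Phi|\bigr)
   \le o(1)\cN\|\Phi\|_* ,
\]
by Corollary~\ref{cor:k}(a) and~\eqref{eq:lh}.

The first two terms on the right of~\eqref{eq:second} lead to integrals of the
form $\int(\partial_l\be_j)u\bar v$, with $u$ a component of $X$ and $v$ a
component of $\Phi$. The part with $u^\flat$ equals $-Q_{\be_je_l}(u^\flat,v)$,
and the part with $u^\sharp$ is at most $\tau\|u^\sharp\|\,\|\cG v\|$. Both are
$o(1)\cN\|\Phi\|_*$.

The third term gives $\int\tau^2rX\cdot\ov\Psi$, where
$\Psi:=\tau^{-2}\nabla_{\bar k}\dv_{\bar k}\Phi$ and
$\|\Psi\|_*\le C\|\Phi\|_*$. The part with $X^\flat$ is $o(1)\cN\|\Phi\|_*$
by~\eqref{eq:rr}. So is the part with $X^\sharp$, which is at most
$\tau\|X^\sharp\|\,\|\cG\Psi\|$.

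Thus $\|X^\flat\|_*=o(1)\cN$. It follows that $\cN=0$ for large $\tau$, that is,
$E=H=0$.
\end{proof}

\begin{theorem}\label{thm:M}
Let $\eps,\mu\in W^{3/4}_4(\bT)$ be bounded above and below by positive
constants. Then the Maxwell operator $M$ has purely absolutely continuous
spectrum.
\end{theorem}

\begin{proof}
By Section~\ref{sec:sa}, it is enough to find for each $\la\in\bR$ a point $k$ at
which $\la$ is not an eigenvalue of $T(k)$. For $\la\le0$ any real $k\notin\La$
will do. Indeed, $T(k)\ge0$, and $\mathfrak t_k(E,E)=0$ forces first
$E=\nabla_k\phi$ and then $\int\eps|\nabla_k\phi|^2=0$.

Let $\la=\omega^2>0$, and take $k=k(\tau)$ as above with $\tau$ large. By
Proposition~\ref{prop:S}, the operator $-\dv_k\eps\nabla_k-\la$ from $W^1_2(\bT)$
to $W^{-1}_2(\bT)$ is injective. It is Fredholm of index zero, so it and its
adjoint are invertible. Given a smooth field $F_0$ and $h\in L_2(\bT)$, we can
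therefore find $v\in W^1_2(\bT)$ such that
\[
   -\dv_{\bar k}\eps(F_0+\nabla_{\bar k}v)-\la v=h .
\]
Then $F:=F_0+\nabla_{\bar k}v$ belongs to $\mathfrak D$. Suppose that
$T(k)E=\la E$. In the identity $\mathfrak t_k(E,F)=\la\int\eps E\cdot\ov F$ the
terms containing $v$ cancel, and there remains
\[
   \int\mu^{-1}\curl_kE\cdot\ov{\curl_{\bar k}F_0}-\la\int\eps E\cdot\ov{F_0}
   =\int\dv_k(\eps E)\,\bar h .
\]
As $F_0$ and $h$ are arbitrary, $\dv_k\eps E=0$ and
$\curl_k\mu^{-1}\curl_kE=\la\eps E$. So $E$ and $H:=(\omega\mu)^{-1}\curl_kE$
solve~\eqref{eq:max}, and $E=0$ by Proposition~\ref{prop:M}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} M.~Sh.~Birman and T.~A.~Suslina, \emph{Periodic magnetic Hamiltonian
with variable metric. The problem of absolute continuity}, Algebra i Analiz
\textbf{11} (1999), no.~2, 1--40.

\bibitem{CP} D.~Colton and L.~P\"aiv\"arinta, \emph{The uniqueness of a solution
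to an inverse scattering problem for electromagnetic waves}, Arch. Rational Mech.
Anal. \textbf{119} (1992), 59--70.

\bibitem{Cw} M.~Cwikel, \emph{Weak type estimates for singular values and the
number of bound states of Schr\"odinger operators}, Ann. of Math. \textbf{106}
(1977), 93--100.

\bibitem{Da} L.~I.~Danilov, \emph{On absolute continuity of the spectrum of
three- and four-dimensional periodic Schr\"odinger operators}, J. Phys. A
\textbf{43} (2010), 215201.

\bibitem{Fi} N.~Filonov, \emph{Second-order elliptic equation of divergence form
having a compactly supported solution}, J. Math. Sci. \textbf{106} (2001),
3078--3086.

\bibitem{Fr} L.~Friedlander, \emph{On the spectrum of a class of second order
periodic elliptic differential operators}, Comm. Math. Phys. \textbf{229} (2002),
49--55.

\bibitem{Ha} B.~Haberman, \emph{Uniqueness in Calder\'on's problem for
conductivities with unbounded gradient}, Comm. Math. Phys. \textbf{340} (2015),
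639--659.

\bibitem{HT} B.~Haberman and D.~Tataru, \emph{Uniqueness in Calder\'on's problem
with Lipschitz conductivities}, Duke Math. J. \textbf{162} (2013), 497--516.

\bibitem{HM} R.~O.~Hryniv and Ya.~V.~Mykytyuk, \emph{Schr\"odinger operators with
periodic singular potentials}, arXiv preprint, September 2001; Methods Funct.
Anal. Topology \textbf{7} (2001), no.~4, 31--42.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{Ku} P.~Kuchment, \emph{An overview of periodic elliptic operators},
Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{Mo} A.~Morame, \emph{The absolute continuity of the spectrum of Maxwell
operator in a periodic media}, J. Math. Phys. \textbf{41} (2000), 7099--7108.

\bibitem{ST} H.-J.~Schmeisser and H.~Triebel, \emph{Topics in Fourier Analysis
and Function Spaces}, Wiley, Chichester, 1987.

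\bibitem{Sh1} Z.~Shen, \emph{On absolute continuity of the periodic Schr\"odinger
operators}, Internat. Math. Res. Notices (2001), no.~1, 1--31.

\bibitem{Sh2} Z.~Shen, \emph{Absolute continuity of periodic Schr\"odinger
operators with potentials in the Kato class}, Illinois J. Math. \textbf{45}
(2001), 873--893.

\bibitem{Sh3} Z.~Shen, \emph{The periodic Schr\"odinger operators with potentials
in the Morrey class}, J. Funct. Anal. \textbf{193} (2002), 314--345.

\bibitem{SS} T.~A.~Suslina and R.~G.~Shterenberg, \emph{Absolute continuity of
the spectrum of the Schr\"odinger operator with the potential concentrated on a
periodic system of hypersurfaces}, Algebra i Analiz \textbf{13} (2001), no.~5,
197--240.

\bibitem{Th} L.~E.~Thomas, \emph{Time dependent approach to scattering from
impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\bibitem{TF} M.~Tikhomirov and N.~Filonov, \emph{Absolute continuity of the
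``even'' periodic Schr\"odinger operator with nonsmooth coefficients}, Algebra i
Analiz \textbf{16} (2004), no.~3, 201--210.

\bibitem{Wi} C.~H.~Wilcox, \emph{Theory of Bloch waves}, J. Analyse Math.
\textbf{33} (1978), 146--167.

\bibitem{P} \emph{Boundary measurements and unique continuation for scalar
H\"older conductivities}, preprint, arXiv:2612.10207 (2026).

\end{thebibliography}

\end{document}
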